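\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Rough Ground State of the Spin-1 Antiferromagnetic Ising Model on a Triangular Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zero-tilt ground-state ensemble of the spin-1 triangular Ising antiferromagnet is rough. Its periodic Gibbs state is unique and has no long-range order, its height fluctuations diverge, and its bond-energy correlations are not $O(r^{-2-\epsilon})$ for any $\epsilon>0$. The same holds for every real spin magnitude $1/2<S\le1$. For arbitrary $S$ we show that the only alternative to this behavior is a locked phase with exactly six pure states. The main step is an inequality that compares one disagreement percolation with the planar dual of another. It is proved by sweeping across the lattice one column at a time, and it requires $(2S-1)^2\le1$.
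\end{abstract}

\maketitle

\section{Introduction}

The spin-$1/2$ Ising antiferromagnet on the triangular lattice has a macroscopically degenerate ground state \cite{Wannier} with power-law correlations \cite{Stephenson}. Its ground states are the configurations of a rough interface \cite{Blote}. For spin $S>1/2$ the free spins carry extra entropy, which favors a flat interface. Nagai, Miyashita and Horiguchi gave a Peierls argument for order at large $S$ \cite{Nagai}, and Lipowski \emph{et al.}\ studied the transition with transfer matrices \cite{Lipowski}. Zeng and Henley \cite{ZH} measured the stiffness of the interface by Monte Carlo simulation. They concluded that it is rough up to a locking point $5/2<S_L\le3$. Later simulations of the spin-1 model agree with them \cite{Zukovic}.

To our knowledge, neither roughness nor the absence of order has been proved for any physical spin other than $1/2$. The renormalization-group analysis of interacting dimers \cite{GMT} needs a sufficiently weak interaction, which here means small $2S-1$. Sheffield's roughness criterion \cite{Sheffield} concerns convex gradient potentials, whereas the present model contains a periodic potential for the height itself. Lammers and Tassy \cite{LT} treat general monotone surfaces and obtain strict convexity of the surface tension, but this does not exclude locking. The delocalization proofs of Refs.~\cite{Lammers,GL} use a symmetry that reflects the height at each site, and the present model has no such symmetry.

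In this article we do two things: (1) we classify the zero-tilt periodic Gibbs states for every $S$; and (2) we prove that the model is rough for $S\le1$. The classification adapts Sheffield's cluster-swapping method \cite{Sheffield}, which is related to disagreement percolation \cite{vdB}. In a locked phase, two different disagreement sets must both percolate. At $S=1/2$ these sets cannot cross, and planarity gives a contradiction. For $S>1/2$ they can cross. The new ingredient is an inequality showing that the crossings are compensated on average when $S\le1$.

The paper is arranged as follows. Section~\ref{model} defines the model and states the results. Section~\ref{theory} develops the height representation. Section~\ref{phases} describes the two possible phases, and Sec.~\ref{sweep} excludes the locked one for $S\le1$. Section~\ref{conclusion} discusses what remains open.

\section{The Model}\label{model}

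The Hamiltonian is $J\sum_{r}\sum_{i=1}^3s(r)s(r+e_i)$, where $J>0$, $s(r)\in\{-S,\dots,S\}$, and the nearest-neighbor vectors satisfy $e_1+e_2+e_3=0$. We write $|r|$ for graph distance from the origin and $\Lambda_n=\{|r|\le n\}$. The three sublattices are labeled by $c(r)\in\Z/3\Z$, with $c(0)=0$ and $c(r+e_i)=c(r)+1$.

\subsection{Spin-1 and height mappings}

Following Ref.~\cite{ZH}, put $\sigma=\pm1$ where $s=\pm S$, and $\sigma=0$ elsewhere. A ground state is then a configuration in which every triangle contains both $+1$ and $-1$. Each zero spin has weight
\[
\mu=2S-1 .
\]
We allow any real $\mu>0$. For $S=1$ we have $\sigma=s$ and $\mu=1$.

Consider functions with $h(r)\in c(r)+\frac32\Z$. Let $h^+(r)$ and $h^-(r)$ be the values rounded up and down to $c(r)+3\Z$. We call $h$ a \emph{height function} if
\begin{equation}\label{constraint}
h^+(r+e_i)\le h^-(r)+1\qquad\text{for all }r,i .
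\end{equation}
Summing (\ref{constraint}) around a triangle shows that at most one vertex has $h^+\ne h^-$, and that the three steps are $1,1,-2$ or $1,-\frac12,-\frac12$. Hence $\sigma=\cos\pi h$ is a ground state, and
\begin{equation}\label{step}
h(r+e_i)-h(r)=-\tfrac12-\tfrac32\,\sigma(r)\sigma(r+e_i).
\end{equation}
Conversely, integrating (\ref{step}) shows that each ground state comes from a height function, which is unique up to a constant in $6\Z$. Apart from its sign, $h$ is the microscopic height of Ref.~\cite{ZH}.

\subsection{Cube mapping}

For $x\in\Z^3$ put $\bar x=\sum_i x_ie_i$ and $\ell(x)=\sum_i x_i$. Let $\hat e_i$ be the standard basis of $\Z^3$. Define the filling of the cube $x$ to be $f(x)=0$, $\frac12$ or $1$ according as $h(\bar x)-\ell(x)$ is $\le0$, $=\frac32$ or $\ge3$. Condition (\ref{constraint}) becomes
\begin{equation}\label{cube}
f(x+\hat e_i)>0\ \Longrightarrow\ f(x)=1 .
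\end{equation}
This is the stack of cubes of Ref.~\cite{Blote}, with one half-filled cube for each zero spin. (A related correspondence with antichains appears in Ref.~\cite{CDT}.) Translation of the cubes by $w\in\Z^3$ acts by
\[
(\tau_wf)(x)=f(x-w),\qquad(\tau_wh)(r)=h(r-\bar w)+\ell(w).
\]
It translates the spins, and also reverses them when $\ell(w)$ is odd.

\subsection{States and results}

A Gibbs measure is a law on ground states whose conditional law in each finite set, given the exterior, is proportional to $\mu^{\#\text{zeros}}$. A law is \emph{periodic} if it is invariant under a finite-index group of translations. It is \emph{untilted} if $h(r)=o(|r|)$ almost surely (a.s.). By a \emph{state} we always mean a periodic untilted Gibbs measure.

The ensemble simulated in Ref.~\cite{ZH} is the zero-tilt sector of an $L\times L$ torus with $3\mid L$, that is, the sector in which $h$ is single valued. We show in Sec.~\ref{mono} that all its limit points as $L\to\infty$ are states. Define the bond-energy correlation
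\[
C_E(r)=\operatorname{Cov}\big(\sigma(0)\sigma(e_1),\ \sigma(r)\sigma(r+e_1)\big).
\]

\begin{theorem}\label{dichotomy}
For each $S>1/2$ exactly one of the following holds.

\emph{(R) Rough phase.} There is only one state. It is extremal and invariant under spin reversal and all lattice symmetries. As $|r|\to\infty$,
\begin{equation}\label{rough}
\langle\sigma(0)\sigma(r)\rangle\to0,\qquad \max_a P\big(h(r)-h(0)=a\big)\to0 .
\end{equation}
In particular $\operatorname{Var}[h(r)-h(0)]\to\infty$. Moreover,
\begin{equation}\label{critical}
\sum_r|C_E(r)|\,\ln(2+|r|)=\infty .
\end{equation}

\emph{(L) Locked phase.} The states are the mixtures of exactly six extremal states. These have $\sqrt3\times\sqrt3$ periodicity and are permuted transitively by translations and spin reversal. The differences $h(r)-h(0)$ form a tight family.
\end{theorem}

\begin{theorem}\label{main}
For $1/2<S\le1$, and in particular for the spin-1 model, (R) holds. The zero-tilt torus ensembles converge to the unique state.
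\end{theorem}

We use standard facts about Gibbs measures \cite{Georgii}. Each is a mixture of extremal ones. Extremal measures and their products are tail trivial. Ergodic components of periodic Gibbs measures are Gibbs. We also use the following theorem of Sheffield \cite{Sheffield}, in the form of Theorem 1.5 of Ref.~\cite{DRT}.

\medskip\noindent
\textbf{Non-coexistence theorem.} \emph{On a locally finite, doubly periodic planar graph, no translation-invariant bond percolation that satisfies the FKG inequality has a.s.\ both a unique infinite cluster and a unique infinite dual cluster.}

\section{Height Representation Theory}\label{theory}

In this section $\mu>0$ is arbitrary. The plan follows Chapter 8 of Ref.~\cite{Sheffield}. We give proofs because the model is outside the class treated there.

\subsection{Monotonicity and existence of states}\label{mono}

By (\ref{constraint}), the pointwise maximum and minimum of two height functions are height functions. Together they have as many zero spins as the original two. The FKG and Holley inequalities \cite{FKG} therefore apply: finite-volume height measures are positively associated and increase with the boundary data. An extremal Gibbs measure on height functions is a limit of finite-volume measures, so it is also positively associated.

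On the torus we use the martingale argument of Ref.~\cite{CEP}. Reveal the heights along a shortest path from $0$ to $r$. The possible values of each new height differ by at most $3$. By monotonicity and invariance under $h\to h+3$, the resulting conditional means of $h(r)$ also differ by at most $3$. The mean of $h(r)-h(0)$ vanishes by translation invariance. Azuma's inequality gives
\[
P\big(|h(r)-h(0)|>\epsilon|r|\big)\le2e^{-\gamma\epsilon^2|r|}
\]
with an absolute constant $\gamma>0$. Every limit point is a translation-invariant Gibbs measure, and it is untilted by the Borel--Cantelli lemma. So states exist.

\subsection{Gluing and the variational principle}

\begin{lemma}\label{glue}
Let $a,b$ be height functions with $|a|\le M$ on $\Lambda_n$ and $|b|\le M$ on $\Lambda_{N+1}$, where $N\ge n+2M+1$. Then some height function equals $a$ on $\Lambda_n$ and $b$ outside $\Lambda_N$.
\end{lemma}

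\begin{proof}
Let $d(r',r)$ be the least number of steps $e_i$ leading from $r'$ to $r$. It is at least $|r-r'|$. Put $a_{\max}=a_{\min}=a$ on $\Lambda_n$, and elsewhere
\[
a_{\max}(r)=\min_{r'\in\Lambda_n}[a^-(r')+d(r',r)],\qquad
a_{\min}(r)=\max_{r'\in\Lambda_n}[a^+(r')-d(r,r')].
\]
Both functions satisfy (\ref{constraint}), and $a_{\min}\le b\le a_{\max}$ on $\{|r|=N+1\}$. Take $\min(\max(b,a_{\min}),a_{\max})$ on $\Lambda_{N+1}$ and $b$ outside.
\end{proof}

It follows that an untilted $h$ can be raised by any amount on a given finite set, through a change at finitely many sites that lowers no height. Indeed, apply the lemma to $a=h+3k$ and $b=h$, and take the maximum with $h$. The same is true of lowering.

A \emph{Gibbs pair} is a random pair $(\sigma,\sigma')$ whose law is a Gibbs measure for two noninteracting copies of the model. For a periodic law of pairs, let $\Psi$ be the entropy per site plus $\ln\mu$ times the number of zero spins per site.

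\begin{lemma}\label{variational}
A periodic untilted law of pairs maximizes $\Psi$ among all such laws if and only if it is the law of a Gibbs pair.
\end{lemma}

\begin{proof}
Let $Z_n(h)$ be the partition function in $\Lambda_n$ with boundary data $h$. Conditioning on the layer around $\Lambda_n$ gives
\[
\Psi\le|\Lambda_n|^{-1}\big\langle\ln Z_n(h)+\ln Z_n(h')\big\rangle+o(1),
\]
with equality for Gibbs pairs. Normalize $|h(0)|\le3$ and fix $\epsilon<1/4$. Under any untilted law, $|h|\le\epsilon n$ on $\Lambda_{2n}$ with probability tending to one. For two such functions $a,b$ and $N=n+2+\lceil2\epsilon n\rceil$, Lemma~\ref{glue} gives
\[
\ln Z_N(b)\ge\ln Z_n(a)-O(\epsilon n^2).
\]
Since $\ln Z_n=O(n^2)$ always, letting $n\to\infty$ and then $\epsilon\to0$ shows that every periodic untilted Gibbs pair is a maximizer.

Conversely, suppose that the conditional law in some $\Lambda_n$, given the surrounding layer, is not the Gibbs law. Resample from the Gibbs law in a sparse periodic array of translates of $\Lambda_n$. The result is periodic and untilted. By the chain rule and subadditivity of entropy, $\Psi$ increases by at least the density of the array times a positive relative entropy. So a maximizer has the Gibbs conditional law for every $n$, and is a Gibbs pair.
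\end{proof}

\subsection{Swapping finite clusters}

We write $\preceq$ for stochastic domination. A set \emph{percolates} if it has an infinite nearest-neighbor cluster.

\begin{lemma}\label{dominate}
Let $f,g$ be independent fillings whose laws $\lambda,\lambda'$ are Gibbs measures on height functions. If a.s.\ $\{f<g\}$ does not percolate in $\Z^3$, then $\lambda'\preceq\lambda$.
\end{lemma}

\begin{proof}
If $f(x)<g(x)$, then (\ref{cube}) gives $f(x+\hat e_i)=0$ and $g(x-\hat e_i)=1$. Hence $f\le g$ at every neighbor of $x$, and $g-f$ has constant sign on each cluster of $\{f\ne g\}$. Exchange $f$ and $g$ on all finite clusters of $\{f\ne g\}$ that meet a given finite set $K$. This involution preserves (\ref{cube}) and the weights, so it preserves the joint law. On $K$ the new $f$ is at least the old $g$.
\end{proof}

The hypothesis holds, in particular, if the corresponding set $\{h<h'\}$ does not percolate in the triangular lattice.

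An \emph{alignment} of two ground states $\sigma,\sigma'$ is a function $\phi=h'-h$, where $h,h'$ are height functions for them. Alignments differ by constants in $6\Z$.

An alignment cannot be positive at one end of a bond and negative at the other. Otherwise the steps of $h$ and $h'$ would differ by at least $3$, so they would be $1$ and $-2$. All four spins would then be nonzero, so $\phi\in3\Z$ at both ends, and the steps would differ by at least $6$. In the same way, $\phi$ never jumps across a multiple of $6$.

Thus $\phi$ has constant sign on each cluster of $\{\phi\ne0\}$. To \emph{swap} a cluster is to exchange $h$ and $h'$ on it. For a Gibbs pair, let $m$ be its law times counting measure on alignments. A finite change of the spins carries each alignment to the unique one that agrees with it far away. Hence swapping the cluster of a given site, whenever that cluster is finite, preserves $m$.

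\subsection{Infinite clusters}

\begin{lemma}\label{unique}
Let an untilted Gibbs pair and an alignment $\phi$ be jointly periodic. Then a.s.\ each of $\{\phi>0\}$ and $\{\phi\le0\}$ has at most one infinite cluster.
\end{lemma}

\begin{proof}
This is the Burton--Keane argument \cite{BK}. Pass to an ergodic component. There the number of infinite clusters is constant. Also, $\phi$ is singled out among the alignments by its limiting empirical distribution, so a finite change of the spins changes $\phi$ at only finitely many sites.

By the remark after Lemma~\ref{glue}, a finite change can enlarge either set until it contains a prescribed ball. Such a change has positive conditional probability. A finite number $\ge2$ of infinite clusters could therefore be reduced, which is impossible. Infinitely many infinite clusters would give, with positive probability, a cluster with at least three ends. The Burton--Keane count of trifurcations excludes this.
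\end{proof}

For a pair of ground states, let $I^+$ be the set of alignments for which $\{\phi>0\}$ percolates. Define $I^-$ in the same way with $\{\phi<0\}$. Each of these sets is empty, or a half-line, or the set of all alignments. Finite changes of the spins do not affect them.

\begin{lemma}\label{types}
A periodic untilted Gibbs pair is a.s.\ of one of two types:
\begin{enumerate}
\item[(a)] $I^+=I^-=\emptyset$;
\item[(b)] $I^+\cap I^-=\emptyset$, and at least one of $I^\pm$ is a half-line.
\end{enumerate}
\end{lemma}

\begin{proof}
There are three cases to exclude. Each is a translation-invariant tail event, and conditioning on such an event leaves a periodic untilted Gibbs pair.

\emph{Case 1: one set is empty and the other contains all alignments.} Say $I^-=\emptyset$. Write $m_M=m(\phi(0)=M)$. This is finite and has period $6$ in $M$. For $M>0$, swapping gives
\[
m_M=m_{-M}+m\big(\phi(0)=M,\text{ the cluster of $0$ is infinite}\big).
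\]
Choose $M'>0$ with $M'\equiv-M \pmod 6$. Then $m_M\ge m_{-M}=m_{M'}\ge m_{-M'}=m_M$, so the last term vanishes. The same holds at every site. Hence $I^+=\emptyset$, a contradiction.

In the other two cases we construct a new pair $(\tilde\sigma,\tilde\sigma')$ with a jointly periodic alignment $\tilde\phi$ for which the conclusion of Lemma~\ref{unique} fails. The \emph{hull} of a set will mean the union of its infinite clusters, together with the finite components of the complement of that union. The boundary of a hull consists of bi-infinite curves of the dual lattice, which we call contours.

\emph{Case 2: one of $I^\pm$ is a half-line, and $I^+\cap I^-\ne\emptyset$.} The endpoint of the half-line is a covariantly chosen alignment $\phi_*$. (Use $I^+$ if both are half-lines.) After conditioning further, we may suppose that $\phi=\phi_*+6j$ lies in $I^+\cap I^-$ for a fixed $j$.

Exchange $h$ and $h'$ on the hull $W$ of $\{\phi<0\}$. This gives two height functions, because $\phi=0$ on the outer boundary of $W$. The set $\{\tilde\phi>0\}$ has an infinite cluster inside $W$ and a different one outside.

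\emph{Case 3: both $I^\pm$ contain all alignments.} Choose $\phi$ modulo $12$ by a fair coin. For $k\in\Z$ let $W_k$ be the hull of $\{\phi>6k\}$. These sets decrease in $k$, and each has at least one contour. Every site is joined by finite paths to infinite clusters of $\{\phi>0\}$ and of $\{\phi<0\}$. So $k(r)=\max\{k:r\in W_k\}$ is finite. Since $\phi=6k$ on the outer boundary of $W_k$, contours with different $k$ are disjoint. Set
\begin{equation}\label{fold}
(\tilde h,\tilde h')=
\begin{cases}
(h+6j,\ h'-6j)&\text{where }k(r)=2j,\\
(h'-6j,\ h+6j)&\text{where }k(r)=2j-1 .
\end{cases}
\end{equation}
The rules for $k$ and $k-1$ agree where $\phi=6k$. A single rule therefore applies to both ends of any bond, so $\tilde h$ and $\tilde h'$ are height functions. The new spins and $\tilde\phi=\tilde h'-\tilde h$ are unchanged by $\phi\to\phi+12$, so they are jointly periodic.

Each contour of each $W_{2j}$ is a boundary curve of $\{\tilde\phi>0\}$. Two such curves divide the plane into three parts. Hence $\{\tilde\phi>0\}$ and its complement have at least three infinite clusters between them.

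\emph{The new pair is an untilted Gibbs pair.} In both cases $\tilde h+\tilde h'=h+h'$. The field $\tilde\phi$ is periodic in law and has bounded steps, so it is $o(|r|)$. Otherwise $|\tilde\phi|$ would exceed any given bound on a fixed fraction of arbitrarily large balls, contrary to the ergodic theorem. So the new pair is untilted.

The new pair is obtained by exchanging $\sigma$ and $\sigma'$ on alternate regions between contours. This preserves the number of zero spins. Both before and after the exchange, the alignment equals a constant along one side of each contour and differs from that constant along the other side. A contour can therefore be traced through $\Lambda_n$ from either pair. One only needs the bond where it enters and the end of that bond which carries the constant. Every piece of contour reaches the boundary of $\Lambda_n$, so these data amount to $O(n)$ bits.

Thus each pair determines the other in $\Lambda_n$, given $O(n)$ further bits, and the two have the same $\Psi$. By Lemma~\ref{variational} the new pair is a Gibbs pair. This contradicts Lemma~\ref{unique}.
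\end{proof}

\subsection{Smooth states}

Call an extremal Gibbs measure $\kappa$ \emph{smooth} if a height function can be chosen measurably for $\kappa$-almost every $\sigma$, in such a way that finite changes of $\sigma$ produce finite changes of $h$. The law of $h$ is a \emph{lift} of $\kappa$. By tail triviality, a lift is an extremal Gibbs measure on height functions, and it is unique up to a shift in $6\Z$.

\begin{proposition}\label{structure}
One of the following holds.
\begin{enumerate}
\item[(i)] There is only one state. It is extremal, and two independent samples of it are a.s.\ of type (a).
\item[(ii)] Every state is a mixture of smooth extremal states. The lifts of all smooth extremal states are periodic and are totally ordered by $\preceq$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu$ be a state and apply Lemma~\ref{types} to $\nu\otimes\nu$. For almost every pair $\kappa,\kappa'$ of extremal components of $\nu$, the type is a.s.\ constant under $\kappa\otimes\kappa'$.

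Suppose the type is (a). Fix spin patterns $\xi,\xi'$ on $\Lambda_n$, with $n\ge1$. Choose a compatible value $\phi(0)=M$ so large that $\phi>0$ on $\Lambda_n$. Swapping the cluster of $0$ exchanges the two patterns and replaces $M$ by $-M$. Invariance of $m$ gives $\kappa(\xi)\kappa'(\xi')=\kappa(\xi')\kappa'(\xi)$, and summing over $\xi'$ gives $\kappa=\kappa'$. This measure is not smooth, since by Lemma~\ref{dominate} a lift would dominate its own upward shift.

Suppose the type is (b). Fix a typical $\sigma'$ and a height function $h'$ for it. The rule $h=h'-\phi_*$ shows that $\kappa$ is smooth, and likewise $\kappa'$ is smooth. For any two lifts, one of $\{h<h'\}$ and $\{h>h'\}$ a.s.\ fails to percolate. The lifts are therefore comparable by Lemma~\ref{dominate}.

If type (a) has positive probability, then some nonsmooth $\kappa$ has positive weight in $\nu$. It cannot form a pair of type (b), so almost every $\kappa'$ equals $\kappa$, and $\nu=\kappa$. The same argument applies to the average of $\nu$ and any other state. This gives (i).

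Otherwise type (b) holds a.s.\ for every state $\nu$. Let $\Gamma\subset\{c=0\}$ be a finite-index group of periods of $\nu$. For a lift $\lambda$ of a component $\kappa$, let $t_\lambda(r)$ be the lower median of $h(r)$. Then $|t_\lambda(r)-t_\lambda(0)|\le2|r|$ and $t_\lambda(r)=o(|r|)$.

For $r\in\Gamma$, the average of $t_\lambda(r)-t_\lambda(0)$ over the components is additive in $r$. It is $o(|r|)$ by dominated convergence, so it vanishes. For almost every two components, comparability of all their lifts confines $t_\lambda-t_{\lambda'}$ to an interval of length $6$. Averaging over the second component gives $|t_\lambda(r)-t_\lambda(0)|\le6$ on $\Gamma$.

So $t_\lambda$ is bounded, and we may select the lift with $\sup t_\lambda\in[0,6)$. This selection commutes with $\Gamma$. Let $X$ be the $\lambda$-mean of a bounded increasing local function, and $Y$ the $\lambda$-mean of one of its $\Gamma$-translates. As functions of the random component, $X$ and $Y$ have the same law. Hence
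\[
P(X>s\ge Y)=P(Y>s\ge X)\qquad\text{for every }s .
\]
These probabilities cannot both be positive, because almost every two lifts are comparable. Thus $X=Y$ a.s., and almost every lift is $\Gamma$-invariant.

Finally, apply the above to the average of two smooth extremal states. It shows that their lifts are comparable. This gives (ii).
\end{proof}

\section{Phase Diagram}\label{phases}

We now prove Theorem~\ref{dichotomy} by showing that (i) implies (R) and that (ii) implies (L).

\subsection{Fluctuations in the rough phase}

In case (i), uniqueness gives invariance under all symmetries, so $\langle\sigma\rangle=0$. Tail triviality then gives $\langle\sigma(0)\sigma(r)\rangle\to0$.

For two independent samples let $p_r(d)=P(\phi(r)-\phi(0)=d)$. All clusters are finite. Swapping the cluster of $0$ therefore gives, for each fixed $M>0$ and as $|r|\to\infty$,
\[
m\big(\phi(0)=\phi(r)=M\big)\le m\big(\phi(0)=-M,\ \phi(r)=M\big)+o(1)\le p_r(2M)+o(1).
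\]
Summing over $M\in\frac32\Z\cap(0,6N]$ gives $Np_r(0)\le1+o(1)$. Since $N$ is arbitrary,
\[
p_r(0)=\sum_aP\big(h(r)-h(0)=a\big)^2\to0 .
\]
This proves (\ref{rough}).

Suppose the sum in (\ref{critical}) were finite. By (\ref{step}) and rotation invariance, the steps of $h$ in the directions $e_1,e_2$ would have continuous spectral densities $\hat C_1,\hat C_2$. Put $D_j(q)=|1-e^{iq\cdot e_j}|^2$. Mixed differences of $h$ commute, so $D_2\hat C_1=D_1\hat C_2$. Restricting to the lines $D_j=0$ and using continuity gives $\hat C_1(0)=\hat C_2(0)=0$. On the Brillouin zone the height structure factor then satisfies
\[
S_h(q)\equiv\frac{\hat C_1+\hat C_2}{D_1+D_2}\le\text{const}\cdot\sum_r|C_E(r)|\min\big(|q|^{-2},|r|^2\big).
\]
The right side is integrable. The variance of $h(r)-h(0)$ is the zone average of $|1-e^{iq\cdot r}|^2S_h(q)$, so it is bounded. This contradicts (\ref{rough}).

\subsection{States of the locked phase}\label{locked}

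In case (ii), fix a lift $\lambda_0$ of a smooth extremal state. Every $\tau_w\lambda_0$ is again such a lift. If $\ell(w)=0$, then $\tau_w\lambda_0$ is comparable with $\lambda_0$, and some power of $\tau_w$ fixes $\lambda_0$. Hence $\tau_w\lambda_0=\lambda_0$. We may therefore define $\lambda_j=\tau_w\lambda_0$ for any $w$ with $\ell(w)=j$.

By (\ref{step}) we have $\tau_{\hat e_i}h\ge h$, and $\lambda_{j+3}$ is $\lambda_j$ shifted up by $3$. This gives a strictly increasing chain
\begin{equation}\label{chain}
\cdots\prec\lambda_0\prec\lambda_1\prec\lambda_2\prec\cdots .
\end{equation}
Two members lift the same state exactly when their indices agree modulo $6$. These six states have the properties listed in (L). It remains to show that there are no other lifts.

By comparability, any other lift lies strictly between two consecutive members, say $\lambda_0\prec\lambda'\prec\lambda_1$. Take independent $f\sim\lambda_0$ and $g\sim\lambda'$, with heights $h$ and $h'$. By Lemma~\ref{dominate} and tail triviality, both $\{f<g\}$ and $\{g<\tau_{\hat e_1}f\}$ percolate a.s. The first fact implies that $\{h<h'\}$ percolates. We show that the second implies that $\{h\ge h'\}$ percolates.

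Follow an infinite self-avoiding path of cubes $y$ with $g(y)<f(y-\hat e_1)$. Suppose that $h<h'$ at $\bar y$, where $y$ is not the first cube. Then $f(x)<g(x)$ for some $x=y+k(1,1,1)$. By (\ref{cube}), $k>0$ would force $g(y)=1$, and $k<0$ would force $f(x)=1$. So $k=0$, and
\[
f(y)=0,\qquad g(y)=\tfrac12,\qquad f(y-\hat e_1)=1 .
\]
The cubes $y-\hat e_i$ have $g=1$, and the cube $y+\hat e_1$ has $\tau_{\hat e_1}f=0$. The neighbors of $y$ on the path must therefore be $y+\hat e_2$ and $y+\hat e_3$. They have $g=0$, so $h\ge h'$ at their projections by what was just shown.

Both projections are adjacent to $\bar y-e_1$. There too $h\ge h'$, since $f(y-\hat e_1)=1$ and $g(y+\hat e_2+\hat e_3)=0$. Replacing each such $\bar y$ by $\bar y-e_1$ gives an infinite path in $\{h\ge h'\}$.

Open a bond of the triangular lattice when $h<h'$ at both ends. This percolation is periodic. It is positively associated, because it increases with $h'$ and decreases with the independent field $h$. Both it and its dual percolate, and the proof of Lemma~\ref{unique} shows that both infinite clusters are unique. This contradicts the non-coexistence theorem and completes the proof of Theorem~\ref{dichotomy}.

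\section{Absence of Locking for $S\le1$}\label{sweep}

We now show that the chain (\ref{chain}) cannot exist when $\mu\le1$. In Secs.~\ref{projection} and~\ref{inequality}, $f$ and $g$ are independent samples of any two untilted Gibbs measures on height functions.

\subsection{Projection on a square lattice}\label{projection}

Project $\Z^3$ along $v=(1,1,0)$, sending $x$ to $p=(x_1-x_2,\,x_3)\in\Z^2$. The cubes over $p=(u,z)$ are labeled by $t=x_1+x_2\in u+2\Z$. Along this line $f$ decreases from $1$ to $0$, because $h$ is untilted. It takes the value $\frac12$ at most once.

Define the integer $F(p)$ by requiring that $f=1$, $\frac12$ or $0$ according as $F(p)-t$ is $\ge2$, $=1$ or $\le0$. Let $F^\pm(p)$ be its roundings up and down to $u+2\Z$. Then
\[
f>0\iff t\le F^+-2,\qquad f<1\iff t\ge F^- .
\]
Each site with $F^+\ne F^-$ has weight $\mu$.

The vectors $\hat e_1,\hat e_2,\hat e_3$ project to \emph{arrows} $p\to p'$ that point right, left and up. Put $\delta=1$ for a horizontal arrow and $\delta=0$ for a vertical one. Condition (\ref{cube}) becomes
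\begin{equation}\label{arrow}
F^+(p')\le F^-(p)+\delta\qquad\text{for every arrow }p\to p' .
\end{equation}
Define $G$ from $g$ in the same way. Note that $\tau_vf$ corresponds to $F+2$.

Let $\omega$ be the projection of the set of bonds of $\Z^3$ with both ends in $\{f<g\}$. Let $\omega'$ be the analogous projection for $\{g<\tau_vf\}$. By (\ref{cube}), both $x$ and $x+\hat e_i$ lie in $\{f<g\}$ exactly when $f(x)<1$ and $g(x+\hat e_i)>0$. So a bond of $\Z^2$ belongs to $\omega$ or $\omega'$ exactly when some arrow $p\to p'$ along it satisfies, respectively,
\begin{align}
G^+(p')&>F^-(p)+\delta, \label{om}\\
F^+(p')+2&>G^-(p)+\delta. \label{omp}
\end{align}
Thus $\omega$ depends only on $(F^-,G^+)$, and $\omega'$ depends only on $(F^+,G^-)$. We need three further facts.

\begin{enumerate}
\item[(P1)] At both ends of a bond of $\omega$ we have $G>F$. At both ends of a bond of $\omega'$ we have $G<F+2$.
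\item[(P2)] No vertical bond belongs to both $\omega$ and $\omega'$.
\item[(P3)] If both vertical bonds at a site belong to one of $\omega,\omega'$, then no bond at that site belongs to the other.
\end{enumerate}

Fact (P1) follows from the definition. For (P2), a vertical arrow satisfying both (\ref{om}) and (\ref{omp}) would give, by parity and (\ref{arrow}),
\[
G^+(p')>F^-(p)\ge F^+(p')\ge G^-(p)\ge G^+(p').
\]
For (P3), suppose both vertical bonds at $p$ are in $\omega$. By (\ref{arrow}) and (\ref{om}), the upper one gives $G^-(p)\ge F^-(p)+2$ and the lower one gives $G^+(p)\ge F^+(p)+2$. So $G(p)\ge F(p)+2$, and (P1) applies. The other case follows on replacing $(F,G)$ by $(G,F+2)$.

A horizontal bond can belong to both $\omega$ and $\omega'$. At such a bond the two percolations can cross.

\subsection{A duality inequality}\label{inequality}

Let $\omega'^*$ be the planar dual of $\omega'$. It joins two adjacent faces of $\Z^2$ when the bond between them is not in $\omega'$. We identify faces with their centers.

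Fix $n\ge2$. The origin and the two faces $(-\frac12,\pm\frac12)$ will be called \emph{sources}. Sites and faces of sup norm at least $n-\frac12$ will be called \emph{targets}.

\begin{proposition}\label{duality}
If $\mu\le1$, then
\[
P(\omega\text{ joins a source to a target})\le P(\omega'^*\text{ joins a source to a target}).
\]
\end{proposition}

\begin{proof}
We replace $\omega$ by $\omega'^*$ one column at a time. Successive local replacement is familiar from the substitution method for independent percolation \cite{Wierman}.

For $u\in\Z$ and $B\subset\Z$, define a graph $H_u(B)$. Its nodes are the faces of abscissa $\le u+\frac12$ and the sites of abscissa $\ge u+1$. Its edges are:
\begin{itemize}
\item the edges of $\omega'^*$ that cross bonds with both ends in columns $\le u$;
\item the bonds of $\omega$ with both ends in columns $\ge u+1$;
\item for each $z\in B$, a \emph{bridge} that joins the three nodes $(u+\frac12,z\pm\frac12)$ and $(u+1,z)$ to each other.
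\end{itemize}
Let $E_u(B)$ be the event that $H_u(B)$ joins a source to a target. It is increasing in $B$. It does not depend on bridges with $|z|\ge n$, because all their nodes are targets.

Write $b_z$ for the bond from $(u,z)$ to $(u+1,z)$, and put
\[
B_u=\{z:b_z\in\omega\},\qquad B'_u=\{z:b_z\notin\omega'\}.
\]
We shall prove that
\begin{equation}\label{two}
P\big(E_u(B_u)\big)\le P\big(E_u(B'_u)\big)\le P\big(E_{u+1}(B_{u+1})\big).
\end{equation}
This suffices. Stopping paths at the first target shows that the left event of the proposition implies $E_{-n-1}(B_{-n-1})$, and that $E_n(B_n)$ implies the right event.

\emph{First inequality in (\ref{two}).} For $|z|\le n$, condition on $(F^+,G^-)$ at $(u,z)$ and on $(F^-,G^+)$ at $(u+1,z)$. Condition also on $F$ and $G$ at all other sites. This fixes every edge of $H_u$ except the bridges.

In row $z$ write $p=(u,z)$ and $q=(u+1,z)$. Four bits remain unknown. They record the presence of half-filled cubes:
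\begin{align*}
F^-(p)&=F^+(p)-2\alpha, & G^+(p)&=G^-(p)+2\beta,\\
F^+(q)&=F^-(q)+2\alpha', & G^-(q)&=G^+(q)-2\beta' .
\end{align*}
Their weight is $\mu^{\alpha+\beta+\alpha'+\beta'}$. Each vertical constraint (\ref{arrow}) involves at most one unknown bit, so the rows are conditionally independent. Changing a bit from $1$ to $0$ only relaxes the constraints, so the choice with all four bits zero is allowed.

We claim that in each row, either
\begin{equation}\label{row}
P(b_z\in\omega)\le P(b_z\notin\omega')
\end{equation}
under the conditional law, or the bridge at $z$ has no effect on $E_u(B)$ for any $B$. Independence of the rows and monotonicity in $B$ then give the first inequality.

If $G^-(p)\ge F^+(p)+2$, then $b_z\notin\omega'$ surely, by (P1). If $G^+(q)\le F^-(q)$, then $b_z\notin\omega$ surely. In both cases (\ref{row}) holds. Otherwise parity and (\ref{arrow}) give
\[
G^+(q)\le G^-(p)+1\le F^+(p)+1\le F^-(q)+2\le G^+(q).
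\]
All these are then equalities, so for some integer $a$,
\begin{equation}\label{tight}
F^+(p)=G^-(p)=a,\qquad F^-(q)=a-1,\qquad G^+(q)=a+1 .
\end{equation}
The constraints along $b_z$ now read $\alpha+\alpha'\le1$ and $\beta+\beta'\le1$. Equations (\ref{om}) and (\ref{omp}) become
\[
b_z\in\omega\iff\alpha+\beta\ge1,\qquad b_z\in\omega'\iff\alpha'+\beta'\ge1 .
\]

Inequality (\ref{row}) says that $b_z$ is no more likely to be in both percolations than in neither. It is in neither for the all-zero choice, which has weight $1$. It is in both for at most two choices, namely $\alpha=\beta'=1$ and $\alpha'=\beta=1$, with the other bits zero. Each has weight $\mu^2$. If at most one of them is allowed, then (\ref{row}) follows from
\begin{equation}\label{threshold}
\mu^2\le1 .
\end{equation}

Suppose that both choices are allowed. Then each of the four bits may equal $1$. Apply (\ref{arrow}) and (\ref{tight}) to the arrows along bonds other than $b_z$:
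\begin{align*}
\alpha=1\text{ allowed:}&\quad F^+(p')+2\le G^-(p)+\delta &&\text{for }p\to p',\\
\beta=1\text{ allowed:}&\quad F^+(p)+2\le G^-(p')+\delta &&\text{for }p'\to p,\\
\alpha'=1\text{ allowed:}&\quad G^+(q)\le F^-(q')+\delta &&\text{for }q'\to q,\\
\beta'=1\text{ allowed:}&\quad G^+(q')\le F^-(q)+\delta &&\text{for }q\to q'.
\end{align*}
By (\ref{omp}), the first two lines say that none of the other three bonds at $p$ is in $\omega'$. The two faces of the bridge are therefore already joined in $H_u(\emptyset)$, by a path around $p$. By (\ref{om}), the last two lines say that $q$ is isolated in $H_u(\emptyset)$. If $q$ is a source or a target, then so are the two faces. Hence the bridge has no effect on $E_u(B)$. This proves the claim.

\emph{Second inequality in (\ref{two}).} This holds for each configuration. At every site $q$ of column $u+1$, select one of its two vertical bonds. Select a bond of $\omega$ if there is one, and failing that a bond outside $\omega'$ if there is one. Let $\iota(q)$ be the face to the left of the selected bond. Let $\iota$ fix all other nodes of $H_u(B'_u)$.

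The map $\iota$ sends sources to sources and targets to targets. It remains to check that it sends the ends of each edge of $H_u(B'_u)$ to nodes that are connected in $H_{u+1}(B_{u+1})$. Only three kinds of edge are not already present in the second graph.

\begin{enumerate}
\item \emph{A bridge at $z\in B'_u$.} Since $b_z\notin\omega'$, its two faces are joined by a dual edge. The site $(u+1,z)$ is sent to one of them.

\item \emph{A vertical bond of $\omega$ in column $u+1$.} Let $q$ be either end. If this bond is selected at $q$, then $\iota(q)$ is the face to its left. If not, both vertical bonds at $q$ are in $\omega$. By (P3), the two faces to the left of $q$ are then joined by a dual edge. So the images of both ends are connected to the face to the left of the bond.

\item \emph{A bond of $\omega$ from $q=(u+1,z)$ to $(u+2,z)$.} By (P3), some vertical bond at $q$ is outside $\omega'$. By (P2) and the selection rule, the selected bond is outside $\omega'$. So $\iota(q)$ is joined to the face on the right of the selected bond. That face is joined to $(u+2,z)$ by the bridge at $z\in B_{u+1}$.
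\end{enumerate}
This proves (\ref{two}).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\mu\le1$ and suppose that case (ii) of Proposition~\ref{structure} holds. Take independent $f\sim\lambda_0$ and $g\sim\lambda_1$ from the chain (\ref{chain}). Since $\ell(v)=2$, the filling $\tau_vf$ has law $\lambda_2$.

By Lemma~\ref{dominate} and tail triviality, both $\{f<g\}$ and $\{g<\tau_vf\}$ percolate a.s. Each contains only finitely many cubes over any site of $\Z^2$. Hence both $\omega$ and $\omega'$ percolate a.s.

After translating $f$ and $g$ together, we may assume that the origin lies in an infinite cluster of $\omega$ with positive probability. Let $n\to\infty$ in Proposition~\ref{duality}. Then $\omega'^*$ percolates with positive probability, and so a.s.\ by tail triviality.

The law of $\omega'$ is invariant under the shifts $(2,0)$ and $(1,-1)$, which are projections of translations with $\ell(w)=0$. It is positively associated, because $\omega'$ increases with $f$ and decreases with $g$. Raising $f$ and lowering $g$ at finitely many cubes opens any prescribed finite set of bonds, and the opposite change closes it. So the proof of Lemma~\ref{unique} shows that the infinite clusters of $\omega'$ and $\omega'^*$ are unique. This contradicts the non-coexistence theorem.

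Hence case (i) holds, and with it (R). Every limit point of the torus ensembles is a state, so these ensembles converge. \qed

\section{Conclusion and Discussion}\label{conclusion}

We have shown that the zero-tilt ground-state ensemble of the spin-$S$ triangular antiferromagnet is either rough, with one state, or locked, with six. For $S\le1$ it is rough. The spin-1 model therefore has no three-sublattice order, of either the $(+,-,0)$ or the $(+,+,-)$ kind. By (\ref{critical}) its correlation length is infinite. If the bond-energy exponent $\eta_E$ exists, it is at most $2$, which is consistent with the value $1.26$ measured in Ref.~\cite{ZH}.

\subsection{How far does the rough phase extend?}

Theorem~\ref{main} gives the rigorous bound $S_L\ge1$. It does not cover $S=3/2$, $2$ or $5/2$, which the simulations of Ref.~\cite{ZH} also place in the rough phase. The restriction on $S$ enters only through (\ref{threshold}). By Theorem~\ref{dichotomy}, roughness at a larger spin would follow from a proof that $\lambda_0$ and $\lambda_1$ cannot differ. A comparison that averages over several columns might achieve this.

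\subsection{Logarithmic fluctuations?}

Our argument shows that the height variance diverges, but it gives no rate. The logarithmic law and the values of the stiffness found in Ref.~\cite{ZH} remain unproved for $S=1$.

\end{document}
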